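\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\L}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sep}{\mathfrak s}
\newcommand{\ts}{t_{\mathrm{sep}}}

\begin{document}

\title{Sharpness of set-valued strong stationary duals for continuous time Markov chains on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much is lost when a strong stationary time is required to be the absorption time of a set-valued dual, in the sense of Diaconis and Fill. For the symmetric random walk on any finite graph of bounded degree, we construct a dual whose absorption time follows the separation distance up to a polylogarithmic delay, once the transition densities are at most polylogarithmic. If the mixing time is at least a power of the number of vertices, there is always a dual which is optimal up to a constant factor. General weights change the answer. On a graph with $N$ branches, every dual can be too slow by a factor of order $N$, and the worst loss for reversible chains on $n$ states has exact order $n$. Finally, there is a reversible chain with finite strong stationary times for which no set-valued dual started from a point is ever absorbed.
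\end{abstract}

\section{Introduction}

\subsection{Historical background}

Aldous and Diaconis \cite{AD} proved that strong stationary times describe convergence in separation exactly: the tail of the fastest one equals the separation distance. The main way of producing such times is the duality of Diaconis and Fill \cite{DF}, developed in continuous time by Fill \cite{Fill}. One runs a random set alongside the chain, so that the chain is always at equilibrium inside the set, and one stops when the set is the whole space. The evolving sets of Morris and Peres \cite{MP} give an instance of this scheme. So do the constructions for diffusions in \cite{Miclo,ACM}.

Does the restriction to sets cost anything? A dual is called sharp when it does not. The known sharp duals rely on monotonicity or on symmetries of the space, as for birth-death chains started from an end \cite{DF}, M\"obius monotone chains \cite{LS}, or Brownian motion on harmonic manifolds \cite{BC}. For a general chain, evolving sets give bounds involving the inverse square of the conductance, which may be as large as the square of the mixing time.

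Copros \cite{Copros} considered reversible walks on a finite graph to which finitely many infinite branches are attached. He showed that if finite strong stationary times exist for all initial distributions, then a set-valued dual provides them. He also conjectured that with three branches or more, no such dual is sharp.

We show that the loss is governed by the weights, and not by branching alone. When the stationary distribution is uniform, set-valued duals are asymptotically sharp on a large class of graphs, with no monotonicity or symmetry of the graph. For general weights we prove lower bounds valid for \emph{all} set-valued duals. These are analogous to the bound of Kumar and Ramesh \cite{KR} for Markovian couplings. To our knowledge, no general result was available in either direction.

Our construction alternates an exclusion process with steps driven by a single fair coin. This alternation comes from the chameleon process of Morris \cite{Morris}; see also Oliveira \cite{Oliveira}. The new point is that the coin can multiply the mean occupation profile by \emph{exactly the same factor at every site}. It then reveals almost nothing about the position of the chain.

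Section \ref{sec-dual} gives general results on duals. Symmetric walks are treated in Section \ref{sec-sym}, and weighted graphs in Section \ref{sec-weight}.

\subsection{Some reminders on separation}

Throughout, $X$ is an irreducible, nonexplosive Markov chain on a finite or countable set $V$, reversible with respect to a probability $\mu$. Its generator is $\L$, its semi-group is $(P_t)$, and $\L_x:=-\L_{x,x}$. Two points are adjacent if $\L_{x,y}>0$, and $d$ is the graph distance. For an initial distribution $\nu$, the separation is
$$\sep_\nu(t):=\sup_{y\in V}\left(1-\frac{\nu P_t(y)}{\mu(y)}\right).$$
It is nonincreasing in $t$. We write $\sep_x$ when $\nu=\delta_x$ and $\sep_S$ when $\nu=\mu(\cdot\mid S)$, and we set
$$\sep(t):=\sup_x\sep_x(t),\qquad \ts:=\inf\{t:\sep(t)\le1/2\}.$$
Recall that $\sep(t+u)\le\sep(t)\sep(u)$. Reversibility gives $P_{2t}(x,y)/\mu(y)=\sum_zP_t(x,z)P_t(y,z)/\mu(z)$. By the Cauchy--Schwarz inequality, for any probability $\nu$,
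\begin{equation}\label{doeblin}
P_t(x,\cdot)\ge c\,\nu\ \text{ for all }x\quad\Longrightarrow\quad\sep(2t)\le1-c^2.
\end{equation}

\subsection{Set-valued duals and their absorption times}

A \emph{strong stationary time} is a randomized stopping time $T$ such that, on $\{T<\infty\}$, the conditional law of $X_T$ given $T$ is $\mu$. Each one satisfies $\P(T>t)\ge\sep_\nu(t)$, and there is one for which equality holds at all times \cite{Fill-tts}.

\begin{defi}\label{def}
A \emph{dual} of $X$ is a process $(S_t)$ of nonempty subsets of $V$, adapted to a filtration $(\G_t)$, such that:
\begin{enumerate}[(i)]
\item $X$ is Markov with semi-group $(P_t)$ in the filtration generated by $(\G_t)$ and $X$;
\item for every $t$, the law of $X_t$ given $\G_t$ is $\Lambda(S_t,\cdot):=\mu(\cdot\mid S_t)$;
\item the set $V$ is absorbing.
\end{enumerate}
Its absorption time is $T:=\inf\{t:S_t=V\}$.
\end{defi}

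The time $T$ is a strong stationary time \cite{Fill}, and the dual is \emph{sharp} if $\P(T>t)=\sep_\nu(t)$ for all $t$. We do not require $S$ to be Markovian or connected.

Call $X$ a \emph{symmetric walk of degree at most $\Delta$}, for an integer $\Delta\ge2$, if $V$ has $n\ge3$ points and
$$\L_{x,y}=\L_{y,x}\in\{0\}\cup[1,\infty)\quad(x\neq y),\qquad\L_x\le\Delta.$$
The basic example is the walk crossing each edge of a graph at rate one. Here $\mu$ is uniform. We denote by
$$t_M:=\inf\{t:\ P_t(x,y)\le M/n\ \text{ for all }x,y\}$$
the time at which all transition densities become bounded by $M$. Our main result is the following.

\begin{thm}\label{thm-sym}
Let $X$ be a symmetric walk of degree at most $\Delta$, started from $x\in V$.
\begin{enumerate}[(a)]
\item For every integer $M\ge2$ and every $\varepsilon\in(0,1)$, there is a dual such that
$$\P(T>t+w)\le\max_{y:\,d(x,y)\le w}\sep_y(t)+\varepsilon\qquad\text{for all }t\ge t_M,$$
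where $w=C(\Delta M\ln n/\varepsilon)^{18}$ and $C$ is universal.
\item If $\ts\ge n^a$ with $a>0$, there is a dual such that $\E(T)\le C(a,\Delta)\,\ts$.
\end{enumerate}
\end{thm}

In (a), a single dual works for all $t$, and no multiplicative constant is lost. Consider for instance vertex-transitive graphs of bounded degree, and take $M$ and $1/\varepsilon$ of order $\ln n$. If $w$ and $t_M$ are $o(\ts)$, then $T/\ts$ has the same limit laws as the fastest strong stationary time divided by $\ts$. This covers Cayley graphs of bounded degree and moderate growth \cite{DSC}. Part (a) also gives asymptotically sharp duals, from every starting point, on stars with unit rates and a fixed number of branches of arbitrary lengths (Remark \ref{rem-star}).

The theorem does not give asymptotic sharpness before time $t_M$, or when $\ts$ is smaller than $w$. We do not know whether (b) holds without the lower bound on $\ts$.

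The next two results show that nothing similar holds for general weights.

\begin{thm}\label{thm-branch}
There are universal constants $c,C>0$ with the following property. Let $N\ge3$, and attach a branch to each vertex of the complete graph $K_N$, the branches being all of length one or all infinite. On this graph there is a reversible chain with $\sep(t)\le Ce^{-ct}$ such that, if $X$ starts from a vertex of $K_N$, every dual satisfies
$$\P(T\le t)\le\frac{18\,(t+1)}{N-1},\qquad t\ge0.$$
Conversely, every reversible chain on $n$ states has, from any starting point, a dual with $\E(T)\le164\,n\,\ts$.
\end{thm}

\begin{thm}\label{thm-never}
There is a reversible chain on $\N$, with $\sum_x\mu(x)\L_x<\infty$, for which $\sep(t)$ tends to zero exponentially fast, but such that every dual has $T=\infty$ almost surely whenever the initial distribution has finite support.
\end{thm}

Thus the existence of finite strong stationary times for all initial distributions does not imply that set-valued duality can produce them.

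\begin{rem}
Taken literally, the conjecture of \cite{Copros} is false. Consider a star with identical infinite branches, started from its center. The distance to the center is a birth-death chain, and its usual dual gives a dual of $X$ made of balls. This dual is sharp, since the density $\E(\ind_{S_t}(y)/\mu(S_t))$ of $X_t$ decreases to $\P(S_t=V)$ as $y$ goes to infinity. Theorem \ref{thm-branch} shows that the anticipated obstruction nevertheless exists within the class of \cite{Copros}, and that the resulting loss is unbounded.
\end{rem}

\section{Results on duality}\label{sec-dual}

\subsection{Constraints satisfied by every dual}

\begin{Lem}\label{constraints}
For any dual, any $t\ge0$, $h>0$ and $y\in V$,
\begin{equation}\label{mean}
\E\left(\frac{\ind_{S_{t+h}}(y)}{\mu(S_{t+h})}\,\Big|\,\G_t\right)=\frac{P_h(y,S_t)}{\mu(S_t)}.
\end{equation}
Moreover, with $\bar{\L}:=\sum_x\mu(x)\L_x$,
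\begin{equation}\label{member}
\P(y\in S_{t+h}\mid\G_t)\le\min\left\{\frac{P_h(y,S_t)}{\mu(S_t)},\ P_h(y,S_t)+\frac{\bar{\L}h}{\mu(S_t)}\right\}.
\end{equation}
\end{Lem}

\begin{proof}
By Definition \ref{def} and reversibility, both sides of (\ref{mean}) are equal to $\P(X_{t+h}=y\mid\G_t)/\mu(y)$. The first bound in (\ref{member}) follows because $\mu(S_{t+h})\le1$. For the second one, (\ref{mean}) gives
$$\P(y\in S_{t+h},\,X_{t+h}\in S_t\mid\G_t)=\E\left(\ind_{S_{t+h}}(y)\frac{\mu(S_t\cap S_{t+h})}{\mu(S_{t+h})}\,\Big|\,\G_t\right)\le P_h(y,S_t).$$
If $X_{t+h}\notin S_t$, then $X$ has jumped during $(t,t+h]$. This has conditional probability at most $\bar{\L}h/\mu(S_t)$.
\end{proof}

\subsection{Construction by successive moves}\label{sec-moves}

Let $V$ be finite. Suppose that, given the information revealed so far, $X$ has law $\Lambda(S,\cdot)$. We use three ways of continuing.

\begin{itemize}
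\item \emph{Step.} Choose $\kappa\ge\max_x\L_x$ and set $K:=I+\L/\kappa$. Choose a probability $q$ on a finite set of outcomes $\omega$, each determining a set $S(\omega)$, so that
\begin{equation}\label{step}
\sum_\omega q(\omega)\ind_{S(\omega)}=K\ind_S.
\end{equation}
Wait for an exponential time of rate $\kappa$, during which nothing moves. Then move $X$ according to $K$, say to $y$. Draw $\omega$ with probability $q(\omega)\ind_{S(\omega)}(y)/K\ind_S(y)$, reveal it, and replace $S$ by $S(\omega)$. This is the coupling of \cite{DF}.

\item \emph{Stirring}, when $\L$ is symmetric. For a chosen duration, exchange the contents of each pair of sites $x,y$ at rate $\L_{x,y}$. The exchanges are revealed, and they carry both $S$ and $X$.

\item \emph{Splitting.} Mark the sites independently with chosen probabilities, and reveal the marks. Replace $S$ by its marked part or its unmarked part, whichever contains $X$.
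\end{itemize}

Each choice may depend on all the revealed information, and we never leave the set $V$ once it is reached. We denote by $\P^0$ the law of the same moves performed without $X$: outcomes are drawn from $q$, and a splitting always keeps the marked part. Under $\P^0$ the set may become empty.

\begin{Lem}\label{moves}
A sequence of moves, finitely many in each bounded time interval, defines a dual. Let $S'$ be the set obtained from $S$ after a bounded stopping number of moves, and let $E$ be an event determined by these moves. Then
\begin{equation}\label{bias}
\P(E,\ X\text{ is marked at each splitting})=\frac{\E^0(\mu(S')\ind_E)}{\mu(S)}.
\end{equation}
\end{Lem}

\begin{proof}
During a step or a stirring, $X$ jumps from $x$ to $y$ at rate $\L_{x,y}$, whatever the past. In a step, by reversibility, the pair $(\omega,y)$ has probability $q(\omega)\ind_{S(\omega)}(y)\mu(y)/\mu(S)$. So $\omega$ has probability $q(\omega)\mu(S(\omega))/\mu(S)$, and given $\omega$ the chain has law $\Lambda(S(\omega),\cdot)$.

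A stirring applies an independent permutation. It preserves both the size of $S$ and the uniformity of $X$ in $S$. A splitting keeps a part $S'$ with probability $\mu(S')/\mu(S)$, and then $X$ has law $\Lambda(S',\cdot)$. Multiplying the successive ratios gives (\ref{bias}).
\end{proof}

A simple example is the \emph{voter step}, an instance of the random mappings used in Fill's algorithm \cite{FMMR}. Take $\kappa=\sum_x\L_x$, choose an ordered pair $(x,y)$ with probability $\L_{x,y}/\kappa$, and give $x$ the membership status of $y$.

\begin{Lem}\label{voter}
For a symmetric walk, voter steps started from a set of size at most $k\le n$ reach a set of size $k$ in mean time at most $k^2/6$, and after at most $k^2/3$ changes on average.
\end{Lem}

\begin{proof}
Under $\P^0$, the size goes up and down by one at the same rate $\sum_{x\in S,y\notin S}\L_{x,y}\ge1$. Under $\P$, it therefore changes at rate at least $2$, from $j$ to $j\pm1$ with probability $(j\pm1)/(2j)$. Its square increases on average by $3$ at each change, and optional stopping concludes.
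\end{proof}

\section{Application to symmetric walks}\label{sec-sym}

In this section $X$ is a symmetric walk of degree at most $\Delta$. We write $\langle f,g\rangle:=\sum_zf(z)g(z)$ and $\psi(t):=\max_{x,y}P_t(x,y)$. The following estimates are standard.

\begin{Lem}\label{heat}
The function $\psi$ is nonincreasing and log-convex. Moreover
$$|P_t(z,x)-P_t(z,y)|^2\le d(x,y)\,\psi(t)/t,\qquad\psi(j^2)\le3/j\quad(j=1,\dots,n).$$
\end{Lem}

\begin{proof}
Let $(\lambda_i,f_i)$ be an orthonormal spectral decomposition of $-\L$. By the Cauchy--Schwarz inequality, $\psi(t)=\max_z\sum_ie^{-\lambda_it}f_i(z)^2$, which gives the first assertion. The Dirichlet energy of $P_t(z,\cdot)$ is $\sum_i\lambda_ie^{-2\lambda_it}f_i(z)^2\le\psi(t)/t$. Summing increments along a shortest path gives the first inequality.

Take $z$ with $P_t(z,z)=\psi(t)$. A connected set of $j$ vertices containing $z$ contains some $y$ with $P_t(z,y)\le1/j$. For $t=j^2$ we get $j\psi(t)\le1+\sqrt{j\psi(t)}$, hence $j\psi(t)\le3$.
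\end{proof}

Fix an integer $M\ge2$ and $\varepsilon\le1/8$, and set
\begin{gather*}
\gamma:=\frac\varepsilon M,\qquad\delta:=\frac{\gamma}{2\Delta},\qquad\chi:=\Delta^2+1,\qquad m:=\left\lceil\frac{32\ln n}{\delta^2}\right\rceil,\qquad D:=\frac m\gamma,\\
\beta:=\frac{\gamma^2}{64\,m\chi\ln n},\qquad k:=\left\lceil\frac D\beta\right\rceil,\qquad\alpha:=\frac1{4k},\qquad r:=(12Mk)^2.
\end{gather*}
Here $\gamma$ will be the accuracy with which occupation profiles are controlled, $m$ the maximal number of coin tosses in a phase, and $r$ the minimal stirring time between two tosses. With $B:=\Delta M\ln n/\varepsilon$, we have $m=O(B^2)$, $k=O(B^7)$ and $r=O(B^{16})$. All constants in $O(\cdot)$ are universal.

Until Section \ref{sec-end} we assume that
\begin{equation}\label{large}
n\ge12Mk.
\end{equation}
Then $\psi(r)\le\alpha/M$ by Lemma \ref{heat}, and $m/n\le\gamma$. Note also that $4D\alpha\le\beta$.

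\subsection{Multiplying a profile by a constant}

Stirring a set gives a symmetric exclusion process. We use the following result of Borcea, Br\"and\'en and Liggett \cite[Theorems 4.9 and 5.2]{BBL}.

\medskip
\noindent\textbf{Negative association.} \emph{Let $\xi$ be the state at a fixed time of a symmetric exclusion process on a finite set, started from a deterministic configuration. Let $f_1,\dots,f_p$ be nonnegative functions of disjoint sets of coordinates, all nondecreasing or all nonincreasing. Then $\E\prod_if_i(\xi)\le\prod_i\E f_i(\xi)$.}
\medskip

Let $K:=I+\L/(2\Delta)$. We define a \emph{round of duration $u$}, acting on a configuration $\eta$ which is either $\ind_S$ or $\ind_{V\setminus S}$. The description is given under $\P^0$.

First stir for time $u$. This gives a configuration $\xi$ with mean $\rho:=P_u\eta$. Let $J(z)$ be the indicator of the event $\{0<K\xi(z)<1\}$. Call the round \emph{regular} if $\|\rho\|_\infty\le1-\gamma$. In that case set
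$$\theta(z):=\delta\,\frac{K\rho(z)}{\E^0(J(z)\mid\eta)},$$
with $0/0=0$. Otherwise set $\theta=0$. Then toss a fair sign $W$, and let the new configuration $\eta'$ have conditionally independent coordinates, with means
$$g_z(\xi):=K\xi(z)+W\theta(z)J(z).$$
Averaging over $W$ gives (\ref{step}), for either choice of $\eta$. So a round consists of a stirring and a step, provided that $g_z\in[0,1]$.

\begin{Lem}\label{round}
We have $g_z\in[0,1]$. In a regular round,
\begin{equation}\label{exact}
\E^0(\eta'\mid\eta,W)=(1+\delta W)KP_u\eta.
\end{equation}
Moreover, if $\varphi$ has constant sign and $\chi\|\varphi\|_\infty\le1$, then
\begin{equation}\label{laplace}
\E^0\big(e^{\langle\varphi,\eta'\rangle}\mid\eta,W\big)\le\exp\big\langle\varphi+\chi\varphi^2,\ (1+\delta W)KP_u\eta\big\rangle.
\end{equation}
\end{Lem}

\begin{proof}
We may assume that the round is regular, and we condition on $\eta$ and $W$. Let $U_z$ consist of $z$ and its neighbors. The event $\{K\xi(z)=1\}$ means that all of $U_z$ is occupied. Since $|U_z|\ge2$, negative association bounds its probability by $(1-\gamma)\rho(y)$ for each $y\in U_z$, hence by $(1-\gamma)K\rho(z)$. Therefore
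$$K\rho(z)=\E^0K\xi(z)\le(1-\gamma)K\rho(z)+\E^0J(z).$$
It follows that $\theta(z)\le\delta/\gamma=1/(2\Delta)$. When $J(z)=1$, we have $1/(2\Delta)\le K\xi(z)\le1-1/(2\Delta)$. So $g_z$ takes values in $[0,1]$, and it is a nondecreasing function of the restriction of $\xi$ to $U_z$. The definition of $\theta$ gives (\ref{exact}).

By a greedy coloring, partition $V$ into $\chi$ classes so that the sets $U_z$ are disjoint within each class. For a class $A$, negative association gives
$$\E^0\prod_{z\in A}e^{\chi\varphi(z)\eta'(z)}=\E^0\prod_{z\in A}\big(1+(e^{\chi\varphi(z)}-1)g_z(\xi)\big)\le\exp\sum_{z\in A}(e^{\chi\varphi(z)}-1)\,\E^0g_z(\xi).$$
H\"older's inequality over the classes, together with $e^x-1\le x+x^2$ for $|x|\le1$, gives (\ref{laplace}).
\end{proof}

Now perform successive rounds, all acting on the set or all acting on its complement. Their signs are $W_1,W_2,\dots$, and the duration $r_j$ of the $j$-th round is a function of $W_1,\dots,W_{j-1}$. Let $\eta_j$ be the configuration after $j$ rounds, and set
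$$Z_j:=\prod_{i=1}^j(1+\delta W_i),\qquad\rho_j:=P_{r_{j+1}}\eta_j,\qquad\bar\rho_j:=Z_jK^jP_{r_1+\dots+r_{j+1}}\eta_0.$$
Let $R_j$ be the event that the first $j$ rounds are regular. Given the signs, it is determined by $\eta_0,\dots,\eta_{j-1}$. Iterating (\ref{exact}) gives
\begin{equation}\label{mass}
\E^0\big(\langle1,\eta_j\rangle\ind_{R_j}\mid W_1,\dots,W_j\big)\le Z_j\langle1,\eta_0\rangle.
\end{equation}
Since $\E^0\sqrt{1+\delta W_1}\le1-\delta^2/8$, we also have
\begin{equation}\label{root}
\E^0\sqrt{Z_m}\le n^{-4}.
\end{equation}
The next lemma shows that the smoothed configuration $\rho_j$ stays close to the prediction $\bar\rho_j$.

\begin{Lem}\label{track}
Let $p\le m$. Fix signs $W_1,\dots,W_p$ for which
\begin{enumerate}[(i)]
\item $\|\bar\rho_j\|_\infty\le1-2\gamma$ for $0\le j\le p$;
\item $(Z_j/Z_i)\,\psi(r_{i+1}+\dots+r_{j+1})\le\beta$ for $1\le i\le j\le p$.
\end{enumerate}
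Given these signs, with $\P^0$-probability at least $1-2mn^{-3}$, we have $\|\rho_j-\bar\rho_j\|_\infty\le\gamma$ for all $j\le p$. On this event $R_{p+1}$ holds.
\end{Lem}

\begin{proof}
Fix $1\le j\le p$ and $y\in V$. Set $b:=8\ln n/\gamma$ and $\zeta:=2\chi b\beta=\gamma/(4m)$. Define, for $i=j,\dots,1$,
$$\varphi_j:=\pm b\,P_{r_{j+1}}(y,\cdot),\qquad\varphi_{i-1}:=(1+\delta W_i)KP_{r_i}(\varphi_i+\chi\varphi_i^2).$$
Without the quadratic term, this recursion would give
$$\bar\varphi_i:=\pm b\,(Z_j/Z_i)\,K^{j-i}P_{r_{i+1}+\dots+r_{j+1}}(y,\cdot).$$
By (ii), $\|\bar\varphi_i\|_\infty\le b\beta$ for $i\ge1$. By downward induction, $\varphi_i$ has the sign of $\bar\varphi_i$ and
$$(1-\zeta)^{j-i}|\bar\varphi_i|\le|\varphi_i|\le(1+\zeta)^{j-i}|\bar\varphi_i|.$$
Indeed $(1+\zeta)^m\le1+\gamma/2\le2$, so this bound at rank $i\ge1$ implies $\chi|\varphi_i|\le\zeta$, which gives the bound at rank $i-1$.

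We now apply (\ref{laplace}) $j$ times, using the symmetry of the kernels $KP_{r_i}$. Since $\langle\bar\varphi_0,\eta_0\rangle=\pm b\bar\rho_j(y)$ and $\bar\rho_j(y)\le1$, we obtain, given the signs,
$$\E^0\big(e^{\pm b\rho_j(y)}\ind_{R_j}\big)\le e^{\langle\varphi_0,\eta_0\rangle}\le e^{\pm b\bar\rho_j(y)+b\gamma/2}.$$
By Markov's inequality, the event $R_j\cap\{|\rho_j(y)-\bar\rho_j(y)|>\gamma\}$ has probability at most $2e^{-b\gamma/2}=2n^{-4}$.

Finally $\rho_0=\bar\rho_0$, and by (i) the bound $\|\rho_i-\bar\rho_i\|_\infty\le\gamma$ implies that round $i+1$ is regular. So $R_j$ holds at the first index $j$ where this bound fails. Summing over $j$ and $y$ concludes.
\end{proof}

\subsection{Growth and absorption}

We first multiply the density of the set by a prescribed factor $\lambda$, while preserving its shape. The stirring durations are chosen so that the set spreads at least as fast as it grows.

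\begin{prop}\label{growth}
Let $S\ne\varnothing$, $\lambda\in[2,n]$ and $v\ge0$ satisfy, for all $x\in[0,1]$,
\begin{equation}\label{room}
\lambda^x\psi(r+xv)\le\alpha,\qquad\lambda^x\|P_{r+xv}\ind_S\|_\infty\le1/4.
\end{equation}
Starting from $S$, one can perform a random number $\sigma\le m$ of rounds, with total stirring time $t^*\le v+mr$, so that the following holds with $\P$-probability $1-O(\varepsilon)$. The final set $S^*$ satisfies $|S^*|\ge\varepsilon\lambda|S|$, and for some $Z\in[\lambda,2\lambda]$,
\begin{equation}\label{shape}
\big\|P_{t-t^*}\ind_{S^*}-ZK^\sigma P_t\ind_S\big\|_\infty\le\gamma\qquad\text{for all }t\ge v+(m+1)r.
\end{equation}
\end{prop}

\begin{proof}
The rounds act on the set. Let $Z_j^*:=\max_{0\le i\le j}Z_i$, and define $x_j\in[0,1]$ by $\lambda^{x_j}=\min(Z_j^*,\lambda)$. Take
$$r_1:=r,\qquad r_{j+1}:=r+v(x_j-x_{j-1}).$$
Let $\sigma$ be the first $j$ such that $Z_j\ge\lambda$, or $Z_j<Z_j^*/D$, or $j=m$.

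For $j\le\sigma$ we have $Z_j\le2\lambda^{x_j}$ and $r_1+\dots+r_{j+1}\ge r+vx_j$. So $\|\bar\rho_j\|_\infty\le1/2$ by (\ref{room}). For $1\le i\le j\le\sigma$ we have $Z_i\ge\lambda^{x_{i-1}}/(2D)$, hence
$$\frac{Z_j}{Z_i}\,\psi(r_{i+1}+\dots+r_{j+1})\le4D\,\lambda^{x_j-x_{i-1}}\psi\big(r+v(x_j-x_{i-1})\big)\le4D\alpha\le\beta.$$
Thus Lemma \ref{track} applies with $p=\sigma$, whatever the signs. The weight in (\ref{bias}) is at most $n$, so the conclusion of the lemma fails with $\P$-probability at most $2mn^{-2}\le\gamma$.

By (\ref{bias}) and (\ref{mass}),
$$\P(Z_\sigma<\lambda,\ R_\sigma)\le\E^0(Z_\sigma\ind_{Z_\sigma<\lambda})=\tilde\P(Z_\sigma<\lambda),$$
where under $\tilde\P$ the signs are independent with mean $\delta$. Under $\tilde\P$, the process $1/Z_j$ is a martingale. By the maximal inequality, the probability that $Z_j<Z_i/D$ for some $i<j\le m$ is at most $m/D=\gamma$. By (\ref{root}), $\tilde\P(Z_m<\lambda)\le\sqrt\lambda\,\E^0\sqrt{Z_m}\le n^{-3}$.

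So with $\P$-probability $1-O(\varepsilon)$, we have $Z_\sigma\in[\lambda,2\lambda]$ and $\|\rho_\sigma-\bar\rho_\sigma\|_\infty\le\gamma$. Since $r_1+\dots+r_{\sigma+1}\le v+(m+1)r$, applying the semi-group gives (\ref{shape}). Lastly, (\ref{bias}) gives
$$\P(Z_\sigma\ge\lambda,\ |S^*|<\varepsilon\lambda|S|)\le\varepsilon\lambda\,\P^0(Z_\sigma\ge\lambda)\le\varepsilon.\qedhere$$
\end{proof}

Once the set is large, we let the rounds act on its complement. The density of the complement is then multiplied by a martingale which tends to zero. Rounds must be postponed only when this density approaches one somewhere, and this is where the separation appears.

\begin{prop}\label{cover}
Let $|S|\ge n/(8M)$. Starting from $S$, one can perform at most $m$ rounds so that, for every $t\ge0$, with $\P$-probability at least $1-\sep_S(t)-O(\varepsilon)$, the set $V$ is reached after a total stirring time at most $t+mr$.
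\end{prop}

\begin{proof}
Let $u:=|S|/n$ and $\eta_0:=\ind_{V\setminus S}$. Consider the continuous nonincreasing function
$$H(t):=\|P_t\eta_0\|_\infty=1-u\,(1-\sep_S(t)).$$
For $0\le j<m$, let $r_{j+1}$ be the smallest duration, not less than $r$, such that
$$Z_j\,H(r_1+\dots+r_{j+1})\le1-2\gamma.$$
If there is none, stop. This rule does not depend on $t$.

Fix $t$, and consider the following three conditions on the signs:
$$\max_{j\le m}Z_jH(t)\le1-2\gamma,\qquad\max_{i\le j\le m}Z_j/Z_i\le D,\qquad Z_m\le n^{-3}.$$
Under $\P^0$, $Z$ is a martingale. The first condition therefore fails with probability at most $H(t)/(1-2\gamma)\le H(t)+4\gamma$, and the second with probability at most $m/D=\gamma$. The third fails with probability at most $n^{-2}$, by (\ref{root}).

Suppose that all three hold. The first one shows, by induction, that all $m$ rounds are performed and that $r_1+\dots+r_j\le t+jr$. Lemma \ref{track} applies with $p=m-1$: (i) holds by the choice of the durations, and (ii) because $D\psi(r)\le\beta$. So $R_m$ fails with conditional probability at most $2mn^{-3}$. By (\ref{mass}), the event $R_m\cap\{\eta_m\ne0\}$ has conditional probability at most $n^{-2}$.

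The event in the statement thus has $\P^0$-probability at least $u(1-\sep_S(t))-O(\gamma)$. By (\ref{bias}), its $\P$-probability is obtained by dividing by $u$. Since $\gamma/u\le8\varepsilon$, the result follows.
\end{proof}

\subsection{Proof of the main result}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm-sym}(a)]
It is enough to obtain an error $O(\varepsilon)$ for $\varepsilon\le1/8$. If (\ref{large}) fails, we use voter steps only. Lemma \ref{voter} gives $\E(T)\le n^2/6\le r$, so $\P(T>r/\varepsilon)\le\varepsilon$, which suffices. Assume now (\ref{large}). The dual has three phases.

\emph{First phase.} Starting from $\{x\}$, use voter steps until the set $S$ has size $k$. By Lemma \ref{voter}, with probability $1-O(\varepsilon)$, both the time spent and the number of changes are at most $k^2/\varepsilon$. Each added site is adjacent to the current set, so $S$ then lies within distance $k^2/\varepsilon\le w$ of $x$.

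\emph{Second phase.} Take $\lambda:=\alpha n/M\ge3$ and $v:=t_M$. By log-convexity, for $\vartheta\in[0,1]$,
$$\lambda^\vartheta\psi(r+\vartheta t_M)\le(\alpha n/M)^\vartheta\,\alpha^{1-\vartheta}\,(M/n)^\vartheta=\alpha.$$
Since $|S|\alpha=1/4$, both conditions (\ref{room}) hold, and we apply Proposition \ref{growth}. When it succeeds, $u:=Zk/n$ belongs to $[1/(4M),1/(2M)]$. Averaging (\ref{shape}) over $V$ shows that $|S^*|/n$ is within $\gamma$ of $u$. In particular $|S^*|\ge n/(8M)$.

Let $t\ge t_M$ and $t':=t+(m+1)r$. We have $ZK^\sigma P_{t'}\ind_S\ge u(1-\sep_S(t))$ everywhere. Hence (\ref{shape}) gives
$$\sep_{S^*}(t'-t^*)\le\sep_S(t)+2\gamma/u\le\max_{y\in S}\sep_y(t)+8\varepsilon.$$

\emph{Third phase.} Apply Proposition \ref{cover} to $S^*$. If the second phase has failed, or if the third one ends without reaching $V$, continue with voter steps.

This dual does not depend on $t$. Outside an event of probability $\max_{d(x,y)\le w}\sep_y(t)+O(\varepsilon)$, it is absorbed after a total stirring time at most $t'+mr$. The steps of the last two phases take mean time at most $2m/(2\Delta)\le m$, hence time at most $m/\varepsilon$ with probability at least $1-\varepsilon$. The total delay is at most $k^2/\varepsilon+(2m+1)r+m/\varepsilon=O(B^{18})$.
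\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}(b)]
We may assume $a\le1$. Set $M:=\lceil n^{a/20}\rceil$, $p:=\lceil40/a\rceil$ and $\varepsilon:=c_0/p$, where $c_0$ is a small universal constant. By Lemma \ref{voter}, we may assume that $n$ is large in terms of $a$ and $\Delta$. Then (\ref{large}) holds, $mr+m/\varepsilon\le n^a$, and $\varepsilon^2M\ge n^{a/40}$. By submultiplicativity, choose $t\le C(a)\ts$ with $\sep(t)\le\varepsilon$.

Let $S$ be any nonempty set with $u:=|S|/n<1/(8M)$. Stir it for time $t$. Then split it, marking each site $z$ with probability $(1-\varepsilon)u/P_t\ind_S(z)\le1$. Under $\P^0$, each site belongs to the marked part $S'$ with probability $(1-\varepsilon)u$. By (\ref{bias}), $X$ is marked with probability $1-\varepsilon$. The event that $X$ is marked and $|S'|<\varepsilon|S|$ has probability at most $\varepsilon$.

Since $P_r(y,\cdot)\le\alpha$, negative association gives
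$$\E^0\exp\big(P_r\ind_{S'}(y)/\alpha\big)\le\exp\big((e-1)u/\alpha\big).$$
As $k\ge64M\ln n$, we deduce that
$$\P^0\left(P_r\ind_{S'}(y)>\frac1{4M}\right)\le\exp\left(-\frac{3-e}{8M\alpha}\right)\le n^{-4}.$$
Sum over $y$, use (\ref{bias}), and recall that $M\psi(r)\le\alpha$. With $\P$-probability $1-O(\varepsilon)$, the new set is $S'$, has size at least $\varepsilon|S|$, and satisfies (\ref{room}) with $\lambda=M$ and $v=0$.

We then apply Proposition \ref{growth}. Altogether, with probability $1-O(\varepsilon)$, the size of $S$ is multiplied by at least $\varepsilon^2M\ge n^{a/40}$ in time at most $t+n^a$. After at most $p$ such operations the size is at least $n/(8M)$, and we apply Proposition \ref{cover}.

So from any set, the dual is absorbed within time $(p+1)(t+n^a)\le C(a)\ts$ with probability $1-O(p\varepsilon)\ge1/2$. If it is not absorbed by then, we start again from the current set.
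\end{proof}

\begin{rem}\label{rem-star}
By Lemma \ref{heat}, for $t\ge t_M$ and $d(x,y)\le w$,
$$|\sep_x(t)-\sep_y(t)|\le\sqrt{wMn/t}.$$
Consider a star with unit rates and a fixed number of finite branches, so that $\ts$ is of order $n^2$. Take $M$ and $1/\varepsilon$ of order $\ln n$. Lemma \ref{heat} gives $t_M=o(n^2)$. Hence, from every starting point, $\P(T>t+w)\le\sep_x(t)+o(1)$ for $t$ of order $n^2$.
\end{rem}

\begin{rem}
The dual of part (a) uses memory, but only through its jump rates. These satisfy the intertwining relation $\L^*\Lambda=\Lambda\L$ at each instant, and this relation is linear in $\L^*$. Replacing the rates by their conditional expectations given $S_t$ therefore gives a time-inhomogeneous Markov dual. By the forward equation it has the same one-time marginals, hence the same law of $T$.
\end{rem}

\section{Random walk on a weighted graph}\label{sec-weight}

\subsection{Finitely many branches}

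Let $N\ge3$ and $R_i:=(20N^3)^i$ for $0\le i\le N$. The center of the graph is $\{x_1,\dots,x_N\}$, and each $x_i$ has one more neighbor $y_i$. The rates are
$$\L_{x_i,x_j}=1\quad(i\ne j),\qquad\L_{x_i,y_i}=(N-1)R_i,\qquad\L_{y_i,x_i}=R_i.$$
The reversible probability is $\mu(x_i)=1/N^2$, $\mu(y_i)=(N-1)/N^2$. Almost all the mass lies on the sites $y_i$. They enter and leave a dual at very different rates, which prevents the dual from making them move together.

To obtain infinite branches, attach to each $y_i$ a ray $y_{i,1},y_{i,2},\dots$. All its outward rates are equal to $\theta$, and the inward rate from $y_{i,j}$ is $2^j$. Here $\theta>0$ will be small in terms of $N$. The masses above are multiplied by $1-O(\theta)$, and $\sum_x\mu(x)\L_x<\infty$, so this chain belongs to the class of \cite{Copros}. We treat both cases together, with $\theta=0$ meaning that the rays are absent.

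\begin{Lem}\label{fast}
For $\theta$ small enough, $\sep(t)\le Ce^{-ct}$ with universal constants.
\end{Lem}

\begin{proof}
Describe the jumps inside the center as \emph{refreshments}: while in the center, $X$ moves at rate $N$ to a uniform point of the center. From any point of the $i$-th branch, the mean time to reach $x_i$ is at most $3$. From $x_i$, the chain makes on average $(N-1)R_i/N$ excursions into the branch before a refreshment, each of mean duration at most $2/R_i$. The mean time to a refreshment is thus at most $5$ from every point. So one occurs before time $10$ with probability at least $1/2$.

Now start from $x_j$, suppress the refreshments, and let $u\in[1,11]$. For small $\theta$, this chain is at $y_j$ at time $u$ with probability at least $1/2$. Its occupation time $O$ of $x_j$ up to time $u$ has mean at most $12/N$. Given its path, the probability of no refreshment is $e^{-NO}$. By Jensen's inequality, conditionally on ending at $y_j$, we get $P_u(x_j,y_j)\ge e^{-24}/2$.

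Hence $P_{11}(z,y_j)\ge e^{-24}/(4N)$ for all $z$ and $j$, and (\ref{doeblin}) concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-branch}]
\emph{Lower bound on $T$.} For a set $S$, write $a_i:=\ind_S(x_i)$ and $b_i:=\ind_S(y_i)$, and define
$$Y_i:=\frac{a_i+(N-1)b_i}{N},\qquad D_i:=|a_i-b_i|,\qquad U_i:=\sum_{j\ne i}Y_j,\qquad A:=\sum_ia_i.$$
Let $e_i$ be the number of $j$ with $a_j\ne a_i$, so that $\sum_ie_i\le2NA$. We use the function
$$F(S):=\sum_{i\ne j}(Y_i+N^{-2}D_i)\,Y_j.$$
It vanishes on singletons, and $F(V)=N(N-1)$. We shall bound the growth of $\Phi(t):=\E(F(S_t)/\mu(S_t))$.

Condition on $\G_t$, and write $S=S_t$ and $\eta=\ind_S$. Let $\ell_i$ be the affine function $a_i+b_i$ if $y_i\notin S$, and $2-a_i-b_i$ if $y_i\in S$. On every set $D_i\le\ell_i$, with equality at $S$. So
$$F\le F_S:=\sum_{i\ne j}(Y_i+N^{-2}\ell_i)\,Y_j,$$
with equality at $S$. The polynomial $F_S$ is quadratic, with nonnegative coefficients and no constant term.

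Its linear terms are handled by (\ref{mean}). For a quadratic monomial, (\ref{mean}) gives
$$\E\left(\frac{\ind_{S_{t+h}}(z)\ind_{S_{t+h}}(z')}{\mu(S_{t+h})}\,\Big|\,\G_t\right)\le\frac{\min\{P_h\eta(z),P_h\eta(z')\}}{\mu(S)}.$$
Set $c_z:=|\L\eta(z)|$. Checking the four possible values of $(\eta(z),\eta(z'))$, we find
\begin{multline*}
\min\{(\eta+h\L\eta)(z),\,(\eta+h\L\eta)(z')\}\\
\le\eta(z)\eta(z')+h\big(\eta(z)\L\eta(z')+\eta(z')\L\eta(z)\big)+h\min\{c_z,c_{z'}\}.
\end{multline*}
Replacing $P_h\eta$ by $\eta+h\L\eta$ costs $o(h)$ in expectation, uniformly in $t$. Indeed, each of the finitely many rows of $P_h-I-h\L$ involved has $\ell^1$ norm $o(h)$, and by (\ref{mean}),
\begin{equation}\label{density}
\E\big(\ind_{S_t}(z)/\mu(S_t)\big)\le1/\mu(X_0)\qquad\text{for all }z\in V.
\end{equation}
Consequently
\begin{equation}\label{increment}
\Phi(t+h)-\Phi(t)\le h\,\E\left(\frac{I_1+I_2}{\mu(S_t)}\right)+o(h).
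\end{equation}
Here $I_1$ is the derivative of $F_S$ at $\eta$ in the direction $\L\eta$, and $I_2$ is the sum of the terms $\min\{c_z,c_{z'}\}$ weighted by the quadratic coefficients of $F_S$.

Take first $\theta=0$, and denote derivatives in the direction $\L\eta$ by a dot. We have
$$\dot Y_i=A/N-a_i,\qquad\sum_i\dot Y_i=0,\qquad\dot\ell_i\le e_i-(N-2)R_iD_i.$$
Since $U_i\le N$, it follows that
$$I_1=-\sum_i(2Y_i+N^{-2}D_i)\dot Y_i+N^{-2}\sum_i\dot\ell_iU_i\le5A-\frac1{3N}\sum_iR_iD_iU_i.$$

For $I_2$, note that $c_{x_i}\le e_i+NR_iD_i$ and $c_{y_i}\le NR_iD_i$. The coefficients of $a_i$ and $b_i$ in $Y_i+N^{-2}\ell_i$ are at most twice those in $Y_i$. Distinguishing the values of $D_i$ and $D_j$, we get
\begin{align*}
I_2&\le2\sum_{i\ne j}\left(\frac{e_j}{N^2}+\frac{D_ie_j+D_je_i}{N}+N\min\{R_i,R_j\}D_iD_j\right)\\
&\le4A+8A\sum_iD_i+4N\sum_iR_{i-1}D_i\sum_{j<i}D_j\\
&\le12A+\sum_i(8N+4N^2R_{i-1})D_iU_i.
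\end{align*}
The last line uses $A\le a_i+NU_i$ and $D_j\le NY_j$. By the choice of the rates, $R_i/(3N)\ge8N+4N^2R_{i-1}$. Hence $I_1+I_2\le17A$.

If $\theta>0$, only the values $\L\eta(y_i)$ change. This adds at most $C_N\theta\sum_i(\eta(y_i)+\eta(y_{i,1}))$ to $I_1+I_2$, where $C_N$ depends only on $N$. Let $\pi_t$ be the probability that $X_t$ is in the center, so that $\E(A/\mu(S_t))=(1+O(\theta))N^2\pi_t$. Since $\Phi(0)=0$, (\ref{density}) and (\ref{increment}) yield
$$\Phi(t)\le17(1+O(\theta))N^2\int_0^t\pi_u\,\mathrm du+C_N'\theta t.$$

The net flow through the edge $\{x_i,y_i\}$ up to time $t$ is the probability that $X_t$ lies in the $i$-th branch:
$$R_i\int_0^t\big((N-1)\P(X_u=x_i)-\P(X_u=y_i)\big)\mathrm du=\P(X_t\text{ is in the }i\text{-th branch}).$$
Dividing by $R_i$ and summing gives $N\int_0^t\pi_u\,\mathrm du\le t+1$. So $\Phi(t)\le18N(t+1)$ for $\theta$ small enough, and
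$$\P(S_t=V)\le\frac{\Phi(t)}{N(N-1)}\le\frac{18(t+1)}{N-1}.$$
This bound is continuous in $t$, so it also holds for $\P(T\le t)$. With Lemma \ref{fast}, this proves the first assertion.

\emph{Upper bound on $T$.} Consider any reversible chain on $n$ states, and use voter steps from a set $S$. Under $\P^0$, $S_t$ is the preimage of $S$ under a composition of independent, identically distributed maps. Reversing their order does not change the law of the composition. It gives the time $t$ map of a system of coalescing $\L$-chains, one started from each site. By (\ref{bias}),
$$\P(T\le t)\ge\frac1{\mu(S)}\,\P(\text{at time }t\text{ a single particle remains, and it lies in }S).$$

Suppose that $j\ge2$ particles are present, and let $j'$ be their number after a time $\ts$. We can realize them as independent chains, one being discarded at each meeting. So $j'$ is at most the number of sites occupied by $j$ independent chains. Independently for each of these, the final position can be drawn from $\mu$ with probability $1/2$. Therefore
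$$\E(j-j')\ge\sum_zf(\mu(z)/2),\qquad f(q):=jq-1+(1-q)^j.$$
By convexity and $j\le n$, this is at least $nf(1/(2n))\ge j(j-1)/(10n)$. Hence
$$\E(1/j'-1/j)\ge\E(j-j')/j^2\ge1/(20n).$$
The mean number of periods of length $\ts$ before complete coalescence is thus at most $20n$.

With probability at least $1/2$, a single particle remains at time $40n\ts$. After a further time $\ts$, it lies in $S$ with probability at least $\mu(S)/2$. So $\P(T\le41n\ts)\ge1/4$ from every set $S$, which gives $\E(T)\le164\,n\,\ts$.
\end{proof}

\subsection{A graph with no absorbed dual}

We now build the chain of Theorem \ref{thm-never}. Its graph is the half-line $\N$, with additional edges from certain sites $y_j$ to $0$. Each $y_j$ offers a quick return to $0$, which gives fast convergence in separation. However, $y_j$ is so much faster than its lower neighbor that the absence of this neighbor from the dual is almost certainly passed on to $y_j$. A long path then carries this absence to the next such pair, in about one unit of time.

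Set $b_0=1$, $z_0=1$, and for $j\ge1$,
$$a_j:=4^jb_{j-1},\qquad b_j:=(4^ja_j)^3,\qquad y_j:=z_{j-1}+1,\qquad z_j:=y_j+b_j.$$
The downward rates are
$$\L_{1,0}=1,\qquad\L_{y_j,z_{j-1}}=\L_{y_j,0}=a_j,\qquad\L_{x,x-1}=b_j\quad(y_j<x\le z_j).$$
Set $\L_{x,x+1}=4^{-x-1}$ for all $x$. Define $\mu$ by detailed balance along the edges $\{x,x+1\}$, and put $\L_{0,y_j}:=\mu(y_j)a_j/\mu(0)$.

The conductances $c_x:=\mu(x)\L_{x,x-1}$ satisfy $\mu(x)\le c_x$ and $c_{x+1}\le c_x/4$ for $x\ge1$. So $\mu$ can be normalized, and $\bar{\L}\le4\sum_xc_x<\infty$. The jump chain has a finite invariant measure, so $X$ is nonexplosive.

\begin{Lem}\label{transport}
The separation $\sep(t)$ tends to zero exponentially fast. Moreover, with $h_j:=1/a_j$ and $d_j:=1+b_j^{-1/3}$, for all large $j$,
$$P_{h_j}(z_{j-1},z_{j-1})\ge1-2\cdot4^{-j},\qquad P_{h_j}(y_j,z_{j-1})\ge\tfrac13,\qquad P_{d_j}(z_j,y_j)\ge1-9\cdot4^{-j}.$$
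\end{Lem}

\begin{proof}
Define $f(0)=0$, $f(1)=3$ and $f(y_j+i)=2+i/b_j$ for $0\le i\le b_j$. Then $0\le f\le3$ and $\L f\le-3/4$ outside $0$. The mean hitting time of $0$ is thus at most $4$ from every point. Hence $P_8(x,0)\ge e^{-8\L_0}/2$ for all $x$, and (\ref{doeblin}) gives the first assertion.

The first inequality holds because $\L_{z_{j-1}}\le2b_{j-1}$. For the second one, consider the event that the chain leaves $y_j$ before time $h_j$, goes to $z_{j-1}$, and stays there for a time $h_j$. Its probability tends to $(1-e^{-2})/2>1/3$.

For the third one, the descent from $z_j$ to $y_j$ without upward jumps takes a time of mean $1$ and variance $1/b_j$. By Chebyshev's inequality, this time is within $b_j^{-1/3}$ of $1$, except with probability $b_j^{-1/3}\le4^{-j}$. An upward jump occurs before time $d_j$ with probability at most $2\cdot4^{-j}$. Once at $y_j$, the chain leaves within time $2b_j^{-1/3}$ with probability at most $6a_jb_j^{-1/3}=6\cdot4^{-j}$.
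\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-never}]
Consider any dual. Fix $t\ge0$, an integer $p>t$, and $\delta>0$. Let $J$ be large, with $z_J$ outside the support of the initial distribution. That distribution equals $\E\,\Lambda(S_0,\cdot)$, so $z_J\notin S_0$ almost surely.

We observe the dual in stages $j=J+1,\dots,J+p$. Stage $j$ begins at a time $\tau$ such that $z_{j-1}\notin S_\tau$, the first one at time $0$. We look at the dual at the times $\tau+h_j,\dots,\tau+jh_j$, until the first of them, $\tau'$, at which it does not contain $y_j$. The stage succeeds if $\tau'$ exists and $z_j\notin S_{\tau'+d_j}$. The next stage then begins at time $\tau'+d_j$.

We abandon the procedure if $\mu(S)<\delta$ at time $0$ or at any observation. The observation times take finitely many values, all at most $3p$. So Lemma \ref{constraints} applies at these times, and $X$ belongs to the dual at each of them. The probability of abandoning is therefore at most $\P(\inf_{u\le3p}\mu(X_u)<\delta)$.

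If we do not abandon, a failure of stage $j$ requires one of three events. We bound their probabilities with (\ref{member}) and Lemma \ref{transport}.
\begin{itemize}
\item The site $z_{j-1}$ is found in the dual at one of the times $\tau+ih_j$. This has probability at most $2j4^{-j}/\delta$.
\item The site $y_j$ is found in the dual $j$ times, although $z_{j-1}$ was absent at each preceding observation. This has probability at most $(2/3+\bar{\L}h_j/\delta)^j$, which is at most $(3/4)^j$ for $J$ large.
\item The time $\tau'$ exists, but $z_j\in S_{\tau'+d_j}$. This has probability at most $9\cdot4^{-j}/\delta$.
\end{itemize}

If all $p$ stages succeed, the dual differs from $V$ at a time at least $p>t$. Hence
$$\P(T\le t)\le\P\Big(\inf_{u\le3p}\mu(X_u)<\delta\Big)+\sum_{j>J}\left(\frac{(2j+9)4^{-j}}{\delta}+(3/4)^j\right).$$
Let $J$ tend to infinity, and then $\delta$ to zero. Since $X$ visits finitely many states before time $3p$, we obtain $\P(T\le t)=0$.
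\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis. Strong uniform times and finite random walks. \emph{Adv. in Appl. Math.}, 8:69--97, 1987.

\bibitem{ACM} M.~Arnaudon, K.~Coulibaly-Pasquier and L.~Miclo. Couplings of Brownian motions with set-valued dual processes on Riemannian manifolds. arXiv:2012.02444.

\bibitem{BC} M.~B\'en\'efice and K.~Coulibaly-Pasquier. Cutoff in separation for compact harmonic manifold. arXiv:2601.14312.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem{Copros} G.~Copros. Existence condition of strong stationary times for continuous time Markov chains on discrete graphs. arXiv:1607.01661.

\bibitem{DF} P.~Diaconis and J.~A. Fill. Strong stationary times via a new form of duality. \emph{Ann. Probab.}, 18:1483--1522, 1990.

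\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Moderate growth and random walk on finite groups. \emph{Geom. Funct. Anal.}, 4:1--36, 1994.

\bibitem{Fill-tts} J.~A. Fill. Time to stationarity for a continuous-time Markov chain. \emph{Probab. Engrg. Inform. Sci.}, 5:61--76, 1991.

\bibitem{Fill} J.~A. Fill. Strong stationary duality for continuous-time Markov chains. Part I: Theory. \emph{J. Theoret. Probab.}, 5:45--70, 1992.

\bibitem{FMMR} J.~A. Fill, M.~Machida, D.~J. Murdoch and J.~S. Rosenthal. Extension of Fill's perfect rejection sampling algorithm to general chains. \emph{Random Structures Algorithms}, 17:290--316, 2000.

\bibitem{KR} V.~S.~A. Kumar and H.~Ramesh. Coupling vs.\ conductance for the Jerrum--Sinclair chain. \emph{Random Structures Algorithms}, 18:1--17, 2001.

\bibitem{LS} P.~Lorek and R.~Szekli. Strong stationary duality for M\"obius monotone Markov chains: examples. arXiv:1402.0353.

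\bibitem{Miclo} L.~Miclo. Strong stationary times for one-dimensional diffusions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:957--996, 2017.

\bibitem{Morris} B.~Morris. The mixing time for simple exclusion. \emph{Ann. Appl. Probab.}, 16:615--635, 2006.

\bibitem{MP} B.~Morris and Y.~Peres. Evolving sets, mixing and heat kernel bounds. \emph{Probab. Theory Related Fields}, 133:245--266, 2005.

\bibitem{Oliveira} R.~I. Oliveira. Mixing of the symmetric exclusion processes in terms of the corresponding single-particle random walk. \emph{Ann. Probab.}, 41:871--913, 2013.

\end{thebibliography}

\end{document}
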